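# Nonnegative tropical flag varieties beyond consecutive ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boretsky proved that the nonnegative tropical complete flag variety equals the nonnegative complete flag Dressian. Boretsky, Eur and Williams extended this to consecutive ranks. We determine all sets of ranks for which the equality holds: the ranks other than $1$ and $n-1$ must be consecutive. The same condition decides a realizability question of Boretsky–Eur–Williams and each part of a conjecture of Olarte. For arbitrary ranks, we characterize the flag matroids of Lusztig-nonnegative flags by explicit conditions on intervals.

## 1. Introduction

### Definitions

Fix a nonempty set of ranks $\mathbf r\subseteq[n-1]$. A *point* is a sequence $\mu=(\mu_r)_{r\in\mathbf r}$ of functions $\mu_r:\binom{[n]}r\to\mathbb R\cup\{\infty\}$, none identically $\infty$, each taken up to an additive constant. We identify a matroid with the function that is $0$ on bases and $\infty$ elsewhere.

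For $r\le s$ in $\mathbf r$, $|I|=r-1$ and $|J|=s+1$, there is a Plücker relation
$$R_{I,J}=\sum_{j\in J\setminus I}(-1)^{|I\cap[j-1]|+|J\cap[j-1]|}\,p_{I\cup j}\,p_{J\setminus j}.$$
A point *positively satisfies* a real polynomial if the minimum of the tropicalized positive terms equals the minimum of the tropicalized negative terms. The nonnegative flag Dressian $\mathrm{FlDr}^{\ge0}_{\mathbf r}$ consists of the points that positively satisfy every $R_{I,J}$. The nonnegative tropical flag variety $\mathrm{TrFl}^{\ge0}_{\mathbf r}$ consists of those that positively satisfy every multihomogeneous polynomial in the ideal these relations generate.

Let $K=\mathbb R((t^{\mathbb R}))$ be the real closed field of Hahn series. A subspace over $\mathbb R$ or $K$ is *nonnegative* if its Plücker coordinates can be scaled to be nonnegative. A flag is *Lusztig-nonnegative* if it extends to a complete flag of nonnegative subspaces. This agrees with Lusztig's definition [Bor, BK]. Let $\mathrm L_{\mathbf r}$ be the set of valuations of Lusztig-nonnegative flags over $K$. Then
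$$\mathrm L_{\mathbf r}\subseteq\mathrm{TrFl}^{\ge0}_{\mathbf r}\subseteq\mathrm{FlDr}^{\ge0}_{\mathbf r}.$$

A *flag positroid* is the sequence of matroids of a real flag of nonnegative subspaces. It is *Bruhat* if the flag can be chosen Lusztig-nonnegative; equivalently, its polytope is a generalized Bruhat interval polytope. A *positively oriented flag matroid* is a $\{0,\infty\}$-valued point of $\mathrm{FlDr}^{\ge0}_{\mathbf r}$.

For $w\in\mathbb R^n$, let $\mu_r^w$ be the family of sets $B$ minimizing $\mu_r(B)+\sum_{j\in B}w_j$. The sequences $\mu^w=(\mu_r^w)_r$ are the *cells* of $\mu$. They index the cells of its coherent subdivision.

Call $\mu$ *admissible* if each $\mu_r$ lies in $\mathrm{FlDr}^{\ge0}_{\{r\}}$ and the minimum in every $R_{I,J}$ is attained at least twice. Take successive ranks $r<s$ of $\mathbf r$ and sets $S\subset T$ with $|S|=r-1$, $|T|=s+1$. Write $T\setminus S=\{j_1<\dots<j_m\}$ and
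$$\lambda_i=\mu_r(S\cup j_i)+\mu_s(T\setminus j_i),\qquad\lambda_0=\lambda_{m+1}=\infty.$$
Olarte [Ola] introduced two conditions, each imposed for all such $S,T$:

- **(O1)** $\lambda_i\ge\min(\lambda_{i-1},\lambda_{i+1})$ for every $i\in[m]$.
- **(O2)** The same inequality holds for every $i$ at which $\lambda$ is minimal.

For $s=r+1$, both say $\lambda_2=\min(\lambda_1,\lambda_3)$, the positive three-term incidence relation.

### Previous results

The equality $\mathrm{TrFl}^{\ge0}_{\mathbf r}=\mathrm{FlDr}^{\ge0}_{\mathbf r}$ was known for:

- a single rank [SW, ALS];
- complete flags [Bor] (see also [JLLO] for finite coordinates);
- consecutive ranks [BEW];
- $\mathbf r=\{1,n-1\}$ [Ola].

Boretsky, Eur and Williams asked whether positively oriented flag matroids of non-consecutive ranks are flag positroids [BEW, Question 1.6]. Olarte conjectured that statements (b), (e), (f) and (g) below hold for all ranks [Ola, Conjecture 1.5]. Our word "admissible" makes the positivity of the individual constituents explicit. The converses of (e), (f) and (g) are known for all ranks [Ola].

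Eur [Eur] recently constructed a valuated flag matroid of ranks $\{2,4\}$ on eight elements that cannot be completed. He does not discuss positivity. However, the minimal terms in his verification have opposite signs, so his example also contradicts (b) and (c) for those parameters.

Bruhat pairs of adjacent ranks are characterized in [BEW, §7] and [RY].

### New results

**Theorem A.** For all $n$ and $\mathbf r$, the following are equivalent.

- (a) $\mathbf r\cap[2,n-2]$ is an interval, possibly empty.
- (b) $\mathrm{TrFl}^{\ge0}_{\mathbf r}=\mathrm{FlDr}^{\ge0}_{\mathbf r}$.
- (c) These two sets have the same points with all coordinates finite.
- (d) Every positively oriented flag matroid of ranks $\mathbf r$ is a flag positroid.
- (e) Every point whose cells are all flag positroids lies in $\mathrm{TrFl}^{\ge0}_{\mathbf r}$.
- (f) Every admissible point satisfying (O1) lies in $\mathrm L_{\mathbf r}$.
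- (g) Every admissible point satisfying (O2) has only Bruhat cells.

If (a) fails, some positively oriented flag matroid is realizable over no field, and some point with only Bruhat cells is realizable over no valued field.

Thus Olarte's proposed test for Bruhat cells fails in general. Our second theorem gives a correct test for all ranks.

An *arc* of a matroid $M$ on $[n]$ is an interval $[c,d]$ such that $d\in\mathrm{cl}_M[c,d-1]$ and $c\le d$ is maximal with this property. A *co-arc* is an arc of the dual $M^*$. We regard an arc $[c,d]$ as an arrow $d\to c$, and a co-arc $[c,d]$ as an arrow $c\to d$.

Say that $[c,d]$ *surrounds* $[a,b]$ if $c<a\le b<d$. Let $\kappa_M(J)$ be the number of arcs surrounding $J$. For a family $\mathcal F$ of intervals, let $\mathcal F(J)$ count its members contained in $J$, and let $\mathcal F\langle J\rangle$ count its members meeting $J$. A *defect* of a pair $(M,N)$ is an interval $I$ with $\mathrm{rk}_M I<\mathrm{rk}_N I$.

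**Theorem B.** Let $M,N$ be positroids on $[n]$ with $\mathrm{rk}\,M<\mathrm{rk}\,N$. Let $\Gamma$ be the set of arcs of $M$ that surround a defect of $(M,N)$. Let $\Delta$ be the set of co-arcs of $N$ that surround a defect of $(N^*,M^*)$. Then $(M,N)$ is Bruhat if and only if both of the following hold.

- **(B1)** The arrows of the co-arcs of $M$, the arcs of $N$, $\Gamma$ and $\Delta$, listed together, have distinct sources and distinct targets.
- **(B2)** For every interval $J$,
$$\begin{aligned}\mathrm{rk}_NJ-\mathrm{rk}_MJ&\ge\Gamma(J)+\max\{0,\ \Delta\langle J\rangle-\kappa_N(J)\},\\ \mathrm{rk}_{M^*}J-\mathrm{rk}_{N^*}J&\ge\Delta(J)+\max\{0,\ \Gamma\langle J\rangle-\kappa_{M^*}(J)\}.\end{aligned}$$

A sequence of positroids of arbitrary increasing ranks is Bruhat if and only if each successive pair satisfies these conditions.

When (a) fails, we do not obtain defining equations for $\mathrm{TrFl}^{\ge0}_{\mathbf r}$ or $\mathrm L_{\mathbf r}$. Section 4 shows that membership in these sets is then not determined by the cells.

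## 2. Preliminaries

We use the following published results. First-order statements pass from $\mathbb R$ to $K$ by Tarski's principle.

- **(F1)** [BK, Theorem 1.1] A flag of nonnegative subspaces of consecutive dimensions is Lusztig-nonnegative.
- **(F2)** [SW, ALS, Bor] For a single rank, and for complete flags, every point of $\mathrm{FlDr}^{\ge0}$ is the valuation of a nonnegative flag over $K$. (These papers express the point as a value of a tropicalized subtraction-free parametrization.)
- **(F3)** [BEW, Theorem A] For consecutive ranks, the following are equivalent: (i) $\mu\in\mathrm{FlDr}^{\ge0}_{\mathbf r}$; (ii) all cells are flag positroids; (iii) the supports form a flag matroid, each $\mu_r$ lies in $\mathrm{FlDr}^{\ge0}_{\{r\}}$, and the positive three-term incidence relations hold.

We topologize points using $x\mapsto e^{-x}$. Then $\mathrm{FlDr}^{\ge0}_{\mathbf r}$ and $\mathrm{TrFl}^{\ge0}_{\mathbf r}$ are compact. So is $\mathrm L_{\mathbf r}$, which by (F2) is a projection of $\mathrm{FlDr}^{\ge0}_{[n-1]}$. Every point of $\mathrm{TrFl}^{\ge0}_{\mathbf r}$ is realizable over some valued field, by the fundamental theorem of tropical geometry [MS, §§3.2, 6.2].

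**Duality.** Put $V^\vee=\{((-1)^jy_j)_j:y\in V^\perp\}$. Its Plücker coordinates are $p_B(V^\vee)=p_{[n]\setminus B}(V)$. This operation reverses inclusions, and complementing indices preserves all the conditions defined in §1.

**Reduction.** Suppose a flag over $K$ has valuation $\mu$. Scale coordinate $j$ by $t^{w_j}$, normalize the Plücker vectors, and pass to the residue field. This gives a real flag with matroids $\mu^w$ and preserves nonnegativity. In particular, points of $\mathrm L_{\mathbf r}$ have only Bruhat cells.

**Lemma 1 (gluing).**

1. For consecutive ranks, $\mathrm{FlDr}^{\ge0}_{\mathbf r}=\mathrm L_{\mathbf r}$.
2. If $|\mathbf r|\ge2$ and each successive pair of constituents of $\mu$ lies in $\mathrm L$, then $\mu\in\mathrm L_{\mathbf r}$.
3. A sequence of positroids is Bruhat if each successive pair is.

*Proof.* For (2), first fill each gap using a complete extension of the corresponding pair. In both (1) and (2), the lowest and highest constituents extend to complete flags, by (F2) and (F1). Use these to fill in the ranks below and above.

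Every adjacent pair of the resulting complete sequence lies in the nonnegative flag Dressian. Matroid quotients compose, so the sequence satisfies (F3)(iii). Now apply (F3) and (F2). Part (3) follows from (2) by reduction. ∎

For $|i-i'|=1$, call a set $B$ *movable* if $i'\in B$ and $i\notin B$, and then put $B'=(B\setminus i')\cup i$. The *bridge* with parameter $\tau\in\mathbb R$ replaces $\mu(B)$ by $\min(\mu(B),\tau+\mu(B'))$ for every movable $B$. It tropicalizes the addition of $t^\tau$ times column $i$ to column $i'$; compare [ALS].

A suitable fixed composition of bridges makes all coordinates finite. As $\tau\to\infty$, the result converges to $\mu$.

**Lemma 2.** Bridges preserve $\mathrm{FlDr}^{\ge0}_{\mathbf r}$. For $\mathbf r=\{1,s\}$, they also preserve (O1).

*Proof.* Expand the terms of $R_{I,J}$ after the bridge. Compare them with the old tropical terms of
$$R_{I,J},\qquad\tau+R_{I',J},\qquad\tau+R_{I,J'},\qquad2\tau+R_{I',J'},$$
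omitting relations in which a primed set is undefined. The terms with $j\notin\{i,i'\}$ agree, including signs. Checking $j\in\{i,i'\}$ leaves exactly two discrepancies.

- If $i,i'\in J\setminus I$, the expansion has one extra term on both sides. This preserves equality of the minima.
- If $I$ and $J$ are both movable, the expansion omits a term $z$ that occurs in the two middle relations with opposite signs. Those relations read $\min(A^+,z)=A^-$ and $B^+=\min(B^-,z)$. Hence $\min(A^+,B^+)=\min(A^+,z,B^-)=\min(A^-,B^-)$.

This proves the first claim.

Condition (O1) says that no set $\{k:\lambda_k\le c\}$, with $c\in\mathbb R$, has an isolated element. For $S=\emptyset$, a bridge does one of three things to the sequence $\lambda^T$. It fixes it, replaces it by $\min(\lambda^T,\tau+\lambda^{T'})$, or replaces two adjacent entries by their minima with a common number. Each operation preserves that property. ∎

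Thus points with finite coordinates are dense in $\mathrm{FlDr}^{\ge0}_{\mathbf r}$. Since $\mathrm{TrFl}^{\ge0}_{\mathbf r}$ is closed, **(b) and (c) are equivalent**.

## 3. Condition (a) is sufficient

The next lemma is a valuated form of the description of positive Bergman fans in [AKW].

**Lemma 3.** Let $W\subseteq K^n$ be nonnegative, with valuation $\nu$. Suppose $\xi$ has rank one and $(\xi,\nu)$ positively satisfies every $R_{\emptyset,T}$. Then $W$ contains a nonnegative vector of valuation $\xi$.

*Proof.* By [Roc, Theorem 22.6], $W$ meets a box $Q$ provided $0\in\langle y,Q\rangle$ for every $y\in W^\perp$ of minimal nonempty support. Up to scale, each such $y$ is supported in some $T=\{j_1<\dots<j_{s+1}\}$, where $s=\dim W$, and satisfies $y_{j_i}=(-1)^ip_{T\setminus j_i}(W)$.

Take $Q=\prod_j[t^{\xi_j},Ct^{\xi_j}]$, with $C$ real and $t^\infty=0$. Write $\sum_jy_jt^{\xi_j}=A-B$ by separating positive and negative terms. By hypothesis, $A$ and $B$ have the same valuation. So $\langle y,Q\rangle=[A-CB,\,CA-B]$ contains $0$ for large $C$. There are finitely many $T$, so one $C$ works for all of them. ∎

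**Proof of (a) ⇒ (b), (d), (e).** Let $\mu\in\mathrm{FlDr}^{\ge0}_{\mathbf r}$. By Lemma 1, its constituents with ranks in $[2,n-2]$ are realized by a nonnegative flag over $K$. If there are none, start by realizing any one constituent. Lemma 3 and its dual then supply the missing line and hyperplane. This proves (b), and reduction gives (d).

Now suppose all cells of $\mu$ are flag positroids. By (F3), the same construction works once we check the hypothesis of Lemma 3 for $\xi=\mu_1$ and $\nu=\mu_s$. The hyperplane case is dual.

Fix $T$ such that $R_{\emptyset,T}$ has a finite term. Put $w_j=-\xi_j$ for $j\in T$ with $\xi_j$ finite, $w_j=-C$ for the other $j\in T$, and $w_j=C'$ outside $T$, where $C'\gg C\gg0$. Then $j\in\xi^w$ and $T\setminus j\in\nu^w$ hold together exactly when $\xi_j+\nu(T\setminus j)$ is minimal. A nonnegative realization of this cell satisfies $R_{\emptyset,T}=0$, so the minimal terms have both signs. This proves (e). ∎

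**Proposition 4.** Let $s\ge2$ and $\nu\in\mathrm{FlDr}^{\ge0}_{\{s\}}$. If $\xi$ has rank one and $(\xi,\nu)$ satisfies (O1), then $(\xi,\nu)\in\mathrm L_{\{1,s\}}$.

*Proof.* By Lemma 2 and compactness of $\mathrm L$, we may assume that all coordinates are finite. After rescaling coordinates, we may assume $\xi=0$. For $|B|=s$ and $j\notin B$, condition (O1) then says
$$\nu(B)\ge\min\{\nu(B\cup j\setminus j^-),\ \nu(B\cup j\setminus j^+)\}.\tag{1}$$
Here $j^-$ and $j^+$ are the nearest elements of $B$ below and above $j$. A missing neighbor is omitted.

Put $m=n-s$. For $k\in[s]$ define
$$D_k=[1,k-1]\cup[m+k+1,n],\qquad\varphi_k(j)=\nu(D_k\cup j)\quad(k\le j\le m+k).$$

*Claim: every $j\in[n]$ minimizes some $\varphi_k$.*

Suppose $j$ does not. Consider the $k$ with $\max(1,j-m)\le k\le\min(s,j)$. Each such $\varphi_k$ takes a value below $\varphi_k(j)$, either to the left or to the right of $j$.

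For the smallest $k$, this cannot happen on the right: either $j=m+k$, or $k=1$ and (1) forbids it. Symmetrically, for the largest $k$ it cannot happen on the left. Hence there are $k$ and $l<j<h$ with
$$\varphi_k(l)<\varphi_k(j),\qquad\varphi_{k+1}(h)<\varphi_{k+1}(j).$$

Put $u=k$, $v=m+k+1$ and $C=D_k\cap D_{k+1}$, so that $u\le l<j<h\le v$. The positive three-term Plücker relations give
$$\begin{aligned}\nu(Clh)-\nu(Cjh)&\le\nu(Clv)-\nu(Cjv)<0,\\ \nu(Clh)-\nu(Clj)&\le\nu(Cuh)-\nu(Cuj)<0.\end{aligned}$$
(The weak inequalities are trivial if $h=v$ or $l=u$, respectively.) This contradicts (1) for $B=C\cup\{l,h\}$ and proves the claim.

Realize $\nu$ by a subspace $W\subseteq K^n$ with positive Plücker coordinates. By the parametrization of the top cell [MR, Pos], $W$ is the row span of
$$F=[\,\mathrm{Id}_s\mid0\,]\,(x_s\cdots x_{n-1})(x_{s-1}\cdots x_{n-2})\cdots(x_1\cdots x_m).$$
Each factor $x_i$ adds a positive multiple of column $i$ to column $i+1$. So all minors of $F$ are nonnegative, and its $k$th row $f_k$ vanishes on $D_k$. (These rows form the B-basis of [CP].) It follows that $f_k$ is proportional to $j\mapsto p_{D_k\cup j}(W)$.

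Choose $c_k>0$ such that the smallest valuation of an entry of $c_kf_k$ is $0$. By the claim, every entry of $\sum_kc_kf_k$ has valuation $0$.

The matrix with rows $\sum_{k\ge l}c_kf_k$, for $l=1,\dots,s$, arises from $F$ by positive scalings and additions of adjacent rows. Its minors are therefore nonnegative. Its initial rows span a nonnegative flag of dimensions $1,\dots,s$, which starts with valuation $\xi$ and ends at $W$. Now apply (F1). ∎

**Proof of (a) ⇒ (f) ⇒ (g).** Under (a), successive ranks $r<s$ satisfy $s=r+1$, $r=1$ or $s=n-1$. For an admissible point satisfying (O1), the corresponding pair lies in $\mathrm L$ by (F3) with Lemma 1, by Proposition 4, or by its dual, respectively. Lemma 1 now gives (f).

All terms of a relation $R_{I,J}$ have the same $w$-weight. So the terms with both factors in $\mu^w$ are either none or exactly the minimal terms for $\mu$. Consequently, if $\mu$ is admissible and satisfies (O2), each cell is an admissible $\{0,\infty\}$-valued point satisfying (O1). By (f) and reduction, each cell is Bruhat. ∎

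## 4. Condition (a) is necessary

### A family on six elements

Call $P_1=12$, $P_2=34$ and $P_3=56$ the *special pairs*. For $a,b\in[0,\infty]^3$, define $\theta=(\theta_1,\theta_2,\theta_4,\theta_5)$ on $[6]$ by
$$\theta_2(P_i)=a_i,\qquad\theta_4([6]\setminus P_i)=b_i,$$
with all other coordinates $0$.

**Proposition 5.**

1. The point $\theta$ lies in $\mathrm{FlDr}^{\ge0}_{\{1,2,4,5\}}$.
2. It satisfies (O1) if $b_1,b_3\ge a_2$ and $a_1,a_3\ge b_2$.
3. If the six parameters have a unique minimum, then $(\theta_2,\theta_4)$ is realizable over no valued field.
4. The set of cells is the same for all $a,b\in(0,\infty)^3$, and some such $a,b$ give a point of $\mathrm L$.

*Proof.* (1) Let $V_1$ be spanned by $(1,1,1,1,1,1)$, and let $V_2$ be spanned by $V_1$ and $(0,0,1,1,2,2)$. Let $V_3$ consist of the vectors constant on each special pair. Put $V_4=V_2^\vee$ and $V_5=V_1^\vee$. Since $V_3^\vee=V_3$, this is a complete nonnegative flag. In ranks $1,2,4,5$, its vanishing coordinates are exactly the six that carry parameters.

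A nontrivial relation has at least three terms. At most one contains an $a$-coordinate, and at most one contains a $b$-coordinate. So some term is nonzero on $V_\bullet$, and hence so is a term of the opposite sign. Both terms have the least possible value $0$ at $\theta$.

(2) By (1), only ranks $(2,4)$ need checking. Take $S=\{x\}$ and $T=[6]\setminus y$. If $\{x,y\}$ is special, then $\lambda=0$. Otherwise $\lambda$ has the form $(*,*,0,0)$, $(*,0,0,*)$ or $(0,0,*,*)$. The starred entries are one $a_i$ and one $b_j$, with $i\ne j$, in order of their subscripts. The stated inequalities give (O1).

(3) Suppose $V\subset W$ have dimensions $2$ and $4$. Let $u_j$ and $v_j$ be the columns of basis matrices of $V$ and $W^\vee$. Put
$$\langle ij\rangle=\det(u_i,u_j),\qquad[ij]=\det(v_i,v_j),\qquad z_j=u_j\otimes v_j.$$
Containment says that $z_2+z_4+z_6=z_1+z_3+z_5$. Therefore
$$\det(z_1,z_2,z_3,z_5)+\det(z_3,z_4,z_5,z_1)+\det(z_5,z_6,z_1,z_3)=0.$$
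Direct expansion gives
$$\det(z_i,z_j,z_k,z_l)=\langle ij\rangle[jk]\langle kl\rangle[li]-[ij]\langle jk\rangle[kl]\langle li\rangle.$$
We obtain the quartic identity
$$\begin{aligned}&\langle12\rangle\langle35\rangle[15][23]+\langle34\rangle\langle15\rangle[13][45]+\langle56\rangle\langle13\rangle[35][16]\\ ={}&[12][35]\langle15\rangle\langle23\rangle+[34][15]\langle13\rangle\langle45\rangle+[56][13]\langle35\rangle\langle16\rangle.\end{aligned}$$
In a realization of $(\theta_2,\theta_4)$, its six terms have valuations $a_1,a_2,a_3,b_1,b_2,b_3$, up to a common constant. These cannot have a unique minimum.

(4) Order the entries of $w$ as $w_{(1)}\le\dots\le w_{(6)}$. The matroids $\theta_1^w$ and $\theta_5^w$ depend only on the weak order of the entries. So does $\theta_2^w$ if some non-special pair has minimal weight.

Otherwise $w_{(2)}<w_{(3)}$, and the two lightest elements form a special pair $P_i$. The next lightest pairs have weight $w_{(1)}+w_{(3)}$ and are non-special. Thus $\theta_2^w$ depends only on the weak order and the sign of $w_{(3)}-w_{(2)}-a_i$. Dually, $\theta_4^w$ depends only on the weak order and at most one sign, that of $w_{(5)}-w_{(4)}-b_j$.

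These two gaps can be rescaled independently without changing the weak order. So the set of cells does not depend on $a,b\in(0,\infty)^3$.

Finally, apply enough bridges with $\tau>0$ to $V_\bullet$ over $K$ to make every coordinate nonzero. The reduction of the resulting flag is still $V_\bullet$. Its valuation is therefore a member of the family with finite positive parameters. ∎

### Passing to arbitrary ranks

Suppose (a) fails. Then $\mathbf r$ has successive elements $r<s$ with $2\le r$ and $r+2\le s\le n-2$. In particular, $n\ge6$. For $e\in\mathbf r$ put
$$\rho(e)=\begin{cases}1&e=1,\\2&2\le e\le r,\\4&s\le e\le n-2,\\5&e=n-1,\end{cases}\qquad Z_e=[7,\ 6+e-\rho(e)].$$
The sets $Z_e$, which may be empty, lie in $[n]$ and increase weakly with $e$. Define $\mu_e(B\cup Z_e)=\theta_{\rho(e)}(B)$ for $B\subseteq[6]$, and let all other coordinates be $\infty$.

Because the $Z_e$ are nested, every term of a relation indexed by $j\ge7$ is infinite. So each relation is either identically infinite or a relation for $\theta$ followed by infinite terms. Hence parts (1) and (2) of Proposition 5 hold for $\mu$. (If two successive ranks have the same $\rho$, the sequence $\lambda$ for $\theta$ consists of two equal entries.)

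Projecting a realization of $\mu$ to the first six coordinates realizes $(\theta_2,\theta_4)$. So part (3) holds for $\mu$.

Part (4) holds as well. The cells of $\mu$ are those of $\theta$ with fixed loops and coloops added. Moreover, if $V_\bullet$ is a complete nonnegative flag in $K^6$, the spaces $V_{\rho(e)}\oplus K^{Z_e}$ extend to a complete nonnegative flag by enlarging one summand at a time.

We now make two choices of parameters.

- Take $a=(\infty,\infty,\infty)$ and $b=(\infty,0,\infty)$. Then $\mu$ is a positively oriented flag matroid that satisfies (O1) and (O2) and is realizable over no field. So (b), (d), (f) and (g) fail, and hence so does (c).
- Take $a=(2,2,2)$ and $b=(2,1,2)$. Then $\mu$ has the same cells as a point of $\mathrm L_{\mathbf r}$, so all its cells are Bruhat. It is realizable over no valued field, so (e) fails.

This completes the proof of Theorem A. ∎

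In the first choice, $\theta_2$ and $\theta_4$ are the contraction and deletion of one pair of the Vámos matroid, a classical source of non-realizability. What matters here is that this quotient is positively oriented.

## 5. Proof of Theorem B

In this section, flags may contain repeated subspaces.

### Arcs

Put $\alpha_M(J)=|J|-\mathrm{rk}_MJ$, and write $\alpha_M^*$ and $\kappa_M^*$ for $\alpha_{M^*}$ and $\kappa_{M^*}$.

Adding the elements of an interval $J$ from left to right shows that $\alpha_M(J)$ counts the arcs contained in $J$. So $\alpha_M$ determines the arcs, and their definition is symmetric under reversing $[n]$. In particular, arcs have distinct left ends and distinct right ends.

Exactly one of $d\in\mathrm{cl}_M[1,d-1]$ and $d\in\mathrm{cl}_{M^*}[d+1,n]$ holds. Together with the mirror statement, this shows that the arrows of the arcs and co-arcs form a permutation of $[n]$.

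For $J=[a,b]$, inclusion–exclusion gives
$$\kappa_M(J)=\mathrm{rk}_M[1,b]+\mathrm{rk}_M[a,n]-\mathrm{rk}\,M-\mathrm{rk}_MJ.\tag{2}$$

Suppose the arcs of a matroid $H$ are those of $M$ with a set $\Gamma$ removed. Then
$$\alpha_H^*(J)-\kappa_H^*(J)=\alpha_M^*(J)-\kappa_M^*(J)+\Gamma\langle J\rangle.\tag{3}$$
Indeed, $\alpha^*(J)-\kappa^*(J)$ is the number of left ends of co-arcs that are at least $a$, minus the number of right ends that exceed $b$. Removing an arc $[c,d]$ creates a left end $d$ and a right end $c$. This contributes $1$ if $[c,d]$ meets $J$, and $0$ otherwise.

We use the standard description of positroids in the following form.

**(F4)** [Pos, Oh; see also ARW, §§4–5] Any prescribed arcs and co-arcs whose arrows form a permutation belong to a unique positroid $M$. Its bases are the sets $B$ with
$$\alpha_M^*(J)\le|B\cap J|\le|J|-\alpha_M(J)\quad\text{for all intervals }J.$$

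### Four lemmas

Let $V\subseteq\mathbb R^n$ have matroid $M$. For each arc $\gamma$, choose $y_\gamma\in V^\perp$ supported in $\gamma$ and nonzero at both ends. These vectors form a basis of $V^\perp$.

Write $x_{<a}$ for the vector $x$ with its coordinates from $a$ onward set to zero. For $I=[a,b]$, put
$$V^I=V+\{x_{<a}:x\in V,\ x|_I=0\}.$$

**Lemma 6.** The space $(V^I)^\perp$ is spanned by the $y_\gamma$ for which $\gamma$ does not surround $I$.

*Proof.* Such a $\gamma$ lies in $[1,b]$ or in $[a,n]$, so $y_\gamma\perp V^I$. The truncations form a space of dimension $\mathrm{rk}_M[1,b]-\mathrm{rk}_MI$. This space meets $V$ in dimension $\mathrm{rk}\,M-\mathrm{rk}_M[a,n]$. By (2), $\dim V^I-\dim V=\kappa_M(I)$, so the dimensions agree. ∎

**Lemma 7.** Let $V\subset V'$ be nonnegative subspaces with $\dim V'=\dim V+1$ and matroids $M,M'$. If $I$ is a defect of $(M,M')$, then $\kappa_M(I)=0$.

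*Proof.* Suppose $\kappa_M(I)>0$, where $I=[a,b]$. By (2), $[1,a-1]$ is not a separator of $M/I$. Basis exchange then gives bases $S\cup i$ and $S\cup k$ of $M$ such that $i<a$, $b<k$, and $S\cap I$ is a basis of $I$.

Choose $j\in I\setminus S$ such that $(S\cap I)\cup j$ is independent in $M'$. This set is dependent in $M$, so $p_{Sj}=0$. By nonnegativity, the relation
$$p_{Sj}\,p'_{Sik}=p_{Si}\,p'_{Sjk}+p_{Sk}\,p'_{Sij}$$
forces $p'_{Sij}=0$. Hence $V'^\perp$ contains a nonzero vector supported in $S\cup\{i,j\}$.

In $V^\perp$ such a vector is unique up to scale, and it is supported in $(S\cap I)\cup j$. Since $V'^\perp\subseteq V^\perp$, this contradicts the choice of $j$. ∎

Call families $\mathcal C$ of prospective co-arcs and $\mathcal A$ of prospective arcs *compatible* if their arrows together have distinct sources and distinct targets. In that case, put $r=|\mathcal C|$ and $s=n-|\mathcal A|$. Let $M_0$ and $M_1$ be the families of sets $B$ of sizes $r$ and $s$, respectively, such that
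$$\mathcal C(J)\le|B\cap J|\le|J|-\mathcal A(J)\quad\text{for all intervals }J.\tag{4}$$

**Lemma 8.** The pair $(M_0,M_1)$ is a Bruhat pair of positroids. The co-arcs of $M_0$ are $\mathcal C$, and the arcs of $M_1$ are $\mathcal A$.

Suppose further that $\mathcal C$ is the set of co-arcs of a positroid $M$, that $\mathcal A(J)\le\alpha_M(J)$ for all $J$, and that $\kappa_M(J)=0$ whenever this inequality is strict. Then $M_0=M$. The dual statement holds for $M_1$.

*Proof.* We adjoin $k=s-r$ new elements $X=[n+1,n+k]$, as [BEW] do for $k=1$. Let $u_1,\dots,u_k$ be the unused sources and $v_1,\dots,v_k$ the unused targets. Add co-arcs $[u_i,n+i]$ and arcs $[v_i,n+i]$. By (F4), we obtain a positroid $U$ of rank $s$. The set $X$ contains no arc or co-arc, so it is independent and coindependent.

By (F4), the bases of $U/X$ satisfy (4). Conversely, let $B\in M_0$. We check (F4) for $B\cup X$. Only intervals $J=[a,b]$ with $a\le n<b$ need attention. The lower bound follows from
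$$\alpha_U^*(J)\le\mathcal C([a,n])+b-n.$$
For the upper bound, note that
$$|(B\cup X)\cap[a,n+k]|\le s-\mathcal C([1,a-1])=\mathrm{rk}_U[a,n+k].$$
Therefore $|J\setminus(B\cup X)|=|[a,n+k]\setminus(B\cup X)|\ge\alpha_U([a,n+k])\ge\alpha_U(J)$.

Thus $M_0=U/X$, and dually $M_1=U\setminus X$. This identifies their co-arcs and arcs.

Take a nonnegative realization of $U$. For $0\le j\le k$, intersect it with $\{x_{n+1}=\dots=x_{n+j}=0\}$ and project to $\mathbb R^n$. These subspaces are nested and have Plücker coordinates $p_{B\cup[n+1,n+j]}\ge0$. By (F1), $(M_0,M_1)$ is Bruhat.

Under the further hypotheses, every basis of $M$ satisfies (4). Conversely, let $B\in M_0$. By (F4), it suffices to show $|B\cap J|\le\mathrm{rk}_MJ$ for intervals $J=[a,b]$ with $\kappa_M(J)=0$. The lower bounds in (4) give $|B\cap[1,b]|\le\mathrm{rk}_M[1,b]$ and $|B\cap[a,n]|\le\mathrm{rk}_M[a,n]$. Add these inequalities and use (2). ∎

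**Lemma 9.** Let $M$ and $\Gamma$ be as in Theorem B. There is a positroid $M^+$ such that $(M,M^+)$ is Bruhat, the arcs of $M^+$ are those of $M$ outside $\Gamma$, and
$$\alpha_{M^+}^*(J)=\alpha_M^*(J)+\max\{0,\ \Gamma\langle J\rangle-\kappa_M^*(J)\}.\tag{5}$$
Every matroid $H$ with the same arcs as $M^+$ and with $\alpha_H^*\ge\alpha_M^*$ satisfies $\alpha_H^*\ge\alpha_{M^+}^*$.

*Proof.* Any arc containing a member of $\Gamma$ is itself in $\Gamma$. Remove the members of $\Gamma$ in order of decreasing length. At each step, the arc $\gamma$ being removed lies in no other arc of the current positroid $M'$.

Apply Lemma 8 to the co-arcs of $M'$ and to its arcs other than $\gamma$. The further hypotheses hold, because no arc surrounds an interval containing $\gamma$. We obtain a Bruhat pair $(M',M'')$ of adjacent ranks, where $M''$ has the remaining arcs. Let $M^+$ be the last positroid obtained. By Lemma 1, $(M,M^+)$ is Bruhat.

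Fix $J$. At each step, $\alpha^*(J)$ weakly increases. If it increases strictly, the dual of Lemma 7 shows that the new value of $\kappa^*(J)$ is $0$. Otherwise, (3) shows that $\kappa^*(J)$ weakly decreases. So at the end, either $\alpha^*(J)$ is unchanged or $\kappa^*(J)=0$. In both cases, (3) gives (5).

The last assertion follows from (3) and $\kappa_H^*\ge0$. ∎

### Completion of the proof

Apply Lemma 9 to $(M,\Gamma)$ and to $(N^*,\Delta)$, and put $N^-=((N^*)^+)^*$. Then $(N^-,N)$ is Bruhat. Let $\mathcal C$ be the set of co-arcs of $M^+$ and $\mathcal A$ the set of arcs of $N^-$.

The sources of $\mathcal C$ are those of the co-arcs of $M$ together with those of $\Gamma$. The same holds for targets, and dually for $\mathcal A$. So (B1) says exactly that $\mathcal C$ and $\mathcal A$ are compatible. By (5) and its dual, (B2) says exactly that
$$\alpha_{N^-}\le\alpha_{M^+}\qquad\text{and}\qquad\alpha_{M^+}^*\le\alpha_{N^-}^*.\tag{6}$$

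*Sufficiency.* Assume (B1) and (B2). Suppose $\alpha_{N^-}(J)<\alpha_{M^+}(J)$. Then $\alpha_N(J)<\alpha_M(J)$, so $J$ is a defect of $(M,N)$. Every arc surrounding $J$ has been removed, so $\kappa_{M^+}(J)=0$.

Lemma 8 now gives $M_0=M^+$, and dually $M_1=N^-$. The pairs $(M,M^+)$, $(M^+,N^-)$ and $(N^-,N)$ are therefore Bruhat. By Lemma 1, so is $(M,N)$.

*Necessity.* Let $V=V_r\subset V_{r+1}\subset\dots\subset V_s=W$ be nonnegative subspaces, where $V$ and $W$ realize $M$ and $N$. If $I$ is a defect of $(M,N)$, then its rank increases at some step $V_j\subset V_{j+1}$. Lemmas 7 and 6 give $V_j^I=V_j$. Hence $V^I\subseteq W$.

Put $Y=W^\perp$. Dually, $Y^{I'}\subseteq V^\perp$ for every defect $I'$ of $(N^*,M^*)$. Let
$$V^+=V+\sum_IV^I,\qquad Y^+=Y+\sum_{I'}Y^{I'},$$
summing over the respective defects.

We claim that $V^+\perp Y^+$. We already know that $V^+\perp Y$ and $V\perp Y^+$. For two of the generating truncations, $\langle x_{<a},y_{<a'}\rangle$ equals $\langle x_{<a},y\rangle$ if $a\le a'$, and $\langle x,y_{<a'}\rangle$ otherwise. Both vanish, which proves the claim.

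Let $H$ and $G$ be the matroids of $V^+$ and $(Y^+)^\perp$. By Lemma 6, $(V^+)^\perp$ is spanned by the $y_\gamma$ with $\gamma\notin\Gamma$. Since these vectors have distinct left ends and distinct right ends, $H$ has the same arcs as $M^+$. Dually, $G$ has the same co-arcs as $N^-$.

Because $V^+\subseteq(Y^+)^\perp$, every source of an arc of $G$ is a source of an arc of $H$, and likewise for targets. This gives (B1). The inclusions $V\subseteq V^+\subseteq(Y^+)^\perp\subseteq W$ and the last assertion of Lemma 9 give
$$\alpha_{M^+}^*\le\alpha_H^*\le\alpha_G^*=\alpha_{N^-}^*.$$
The other inequality in (6) is dual. This proves (B2).

The statement for longer sequences is Lemma 1(3). ∎

**Example.** For the Vámos pair of §4, the arcs of $M$ are $[1,2]$, $[3,4]$, $[5,6]$ and $[2,5]$. Here $\Gamma=\{[2,5]\}$ and $\Delta=\emptyset$. Condition (B1) holds, but at $J=[3,4]$ the second inequality of (B2) reads $0\ge1$. This is the obstruction that (O2) misses.
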